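\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bi}{B_{\mathrm{int}}}
\newcommand{\di}{d_{\mathrm{int}}}
\newcommand{\gi}{\gamma_{\mathrm{int}}}
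\newcommand{\po}{\vec p_c}

\title{\bf Purely exponential growth of percolation clusters\\ beyond the uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchcroft proved that intrinsic balls in Bernoulli bond percolation on a quasi-transitive graph have purely exponential expected growth when $p_c<p<p_{2\to2}$. We prove the same conclusion on every quasi-transitive graph, unimodular or not, whenever
\[
p_c<p<p_u\,e^{\gi(p)/2},
\]
where $p_u$ is the uniqueness threshold and $\gi(p)$ is the growth rate. If $p_c<p_u<1$, this range contains the whole non-uniqueness phase and extends strictly into the uniqueness phase. Neither the exponent $1/2$ nor the constant in front of $p_u$ can be increased. On products of regular trees and $\Z^d$ we locate the end of purely exponential growth exactly: it is the critical probability of an oriented percolation model. In both settings, the spheres of an infinite cluster are almost surely comparable in size to their expectations.
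\end{abstract}

\section{Introduction}

This paper concerns the volume growth of supercritical Bernoulli bond percolation clusters on an infinite, connected, locally finite, quasi-transitive graph $G=(V,E)$. Three thresholds $p_c\le p_{2\to2}\le p_u$ are relevant. Infinite clusters appear at $p_c$, the matrix $T_p(x,y)=\bP_p(x\leftrightarrow y)$ stops being bounded on $\ell^2(V)$ at $p_{2\to2}$, and the infinite cluster becomes unique at $p_u$. A recent preprint \cite{OpenAI} establishes that $p_c<p_{2\to2}$ whenever $G$ is nonamenable. Our proofs do not use that result.

Hutchcroft \cite{Hut} discovered that between $p_c$ and $p_{2\to2}$ the expected volume of an intrinsic ball is within a constant factor of an exponential, even if the balls of $G$ have no such property. He asked whether this behaviour ends at $p_{2\to2}$, at $p_u$, or elsewhere \cite[Question 6.1]{Hut}. We show that it always continues past both thresholds, by an amount that is optimal in general, and we find the exact transition point on products of trees.

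\medskip

\textbf{Notation:} For $A\subseteq V$, we let $B(A,r)$ be the set of vertices within distance $r$ of $A$ in $G$, and we put $\Vol(r)=\max_v\#B(v,r)$. The graph distance in the open subgraph is denoted by $\di$, and $\Bi(A,r)$ and $\partial\Bi(A,r)$ are the sets of vertices at intrinsic distance at most $r$ and exactly $r$ from $A$. We take $\N=\{0,1,\dots\}$. Constants may depend on $p$ as well as on $G$. See \cite{Grimmett} for the Harris and BK inequalities.

\subsection{Expected volume growth}

The function $\Gr_p(r)=\max_v\bE_p[\#\Bi(v,r)]$ is submultiplicative \cite[Section 1.1]{Hut}, so that we may define
\begin{equation}\label{eq:gamma}
\gi(p)=\lim_{r\to\infty}\frac1r\log\Gr_p(r)=\inf_{r\ge1}\frac1r\log\Gr_p(r).
\end{equation}
Thus $\gamma(G)=\gi(1)$ is the growth rate of $G$. If $\gamma(G)>0$, then $\gi(p)>0$ if and only if $p>p_c$ \cite[Theorem 1.6 and Section 2]{Hut}.

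Suppose that $\gi(p)>0$. We call the growth \textbf{purely exponential} at $p$ if $e^{-\gi(p)r}\Gr_p(r)$ is bounded in $r$. We call it \textbf{uniformly purely exponential} if there are positive constants $c$ and $C$ such that
\begin{equation}\label{eq:uniform}
c\,\#A\;e^{\gi(p)r}\le\bE_p\left[\#\partial\Bi(A,r)\right]\le\bE_p\left[\#\Bi(A,r)\right]\le C\,\#A\;e^{\gi(p)r}
\end{equation}
for every finite $A\subseteq V$ and every $r\ge0$. Theorem 1.1 of \cite{Hut} states that \eqref{eq:uniform} holds for singletons $A$ when $p_c<p<p_{2\to2}$. Our main result is the following.

\begin{theorem}[Purely exponential growth beyond $p_u$]\label{thm:main}
Let $G$ be an infinite, connected, locally finite, quasi-transitive graph, and let $p\le1$ satisfy
\begin{equation}\label{eq:condition}
p_c<p<p_u\,e^{\gi(p)/2}.
\end{equation}
Then the growth is uniformly purely exponential at $p$.
\end{theorem}

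Since $\gi$ is nondecreasing, the theorem covers every $p\le1$ with $p_c<p<p_ue^{\gi(p_u)/2}$ as soon as $p_c<p_u$. This includes $p_u$ itself and, if $p_u<1$, an interval of the uniqueness phase. If $p_u=1$ it includes the whole supercritical phase.

Our second theorem shows that every point of the surface $p=p_ue^{\gi(p)/2}$ is a limit of counterexamples. Hence neither the exponent $1/2$ nor the constant $1$ in front of $p_u$ in \eqref{eq:condition} can be increased, even for a fixed value of $p$.

\begin{theorem}[Optimality of the range]\label{thm:optimal}
Let $0<p\le1$ and $\beta>0$. There are connected, locally finite, quasi-transitive graphs $G_n$, on none of which the growth is purely exponential at $p$, such that
\[
\gi^{G_n}(p)\longrightarrow\beta\qquad\text{and}\qquad p_u(G_n)\longrightarrow p\,e^{-\beta/2}.
\]
\end{theorem}

Taking $p=1$ in Theorem \ref{thm:main} bounds the uniqueness threshold in terms of the growth of $G$ alone.

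\begin{corollary}\label{cor:pu}
If a connected, locally finite, quasi-transitive graph has exponential but not purely exponential volume growth, then $p_u\le e^{-\gamma(G)/2}<1$.
\end{corollary}

\begin{remark}
The proof in \cite{Hut} needs the triangle diagram to converge, which never happens in the uniqueness phase. We use two parameters instead. A large overlap between intrinsic balls at $p$ forces their centres to be connected with good probability at any $q>pe^{-\gi(p)/2}$, and for $q<p_u$ such connections cannot be too common. The idea that overlapping balls yield cheap connections also appears in work on fixed price, by Fr\c{a}czyk, Mellick and Wilkens \cite{FMW} and by Bevilacqua and Bowen \cite{BB}.
\end{remark}

\subsection{Products of trees}

Let $N\ge1$ and $d\ge0$, and let $\mathbb T_1,\dots,\mathbb T_N$ be regular trees of degrees $b_i+1\ge3$. A \textbf{tree product} is a connected, locally finite simple graph on $\mathbb T_1\times\dots\times\mathbb T_N\times\Z^d$ whose edge set is invariant under $\Aut(\mathbb T_1)\times\dots\times\Aut(\mathbb T_N)\times\Z^d$. Cartesian and strong products are examples.

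The \textbf{type} of an ordered pair of vertices $(x,y)$ is the vector $a\in\N^N\times\Z^d$ that lists their distances in the $N$ trees, followed by the displacement from $x$ to $y$ in $\Z^d$. Put
\[
\ell(a)=\sum_{i=1}^Na_i\log b_i.
\]
Let $H>0$ be the maximum of $\ell$ over the types of adjacent pairs, and let $S$ be the set of such types attaining it. We write $\po(G)$ for the critical probability of oriented bond percolation on $\Z^{N+d}$ with edges $z\to z+a$, $a\in S$. It equals $1$ if $\#S=1$. Otherwise the model contains a copy of oriented $\Z^2$, and $\po(G)<1$.

\begin{theorem}[The transition on tree products]\label{thm:products}
Let $G$ be a tree product.
\begin{enumerate}
\item If $p_c<p<\po(G)$, then the growth is uniformly purely exponential at $p$.
\item If $\po(G)<p\le1$, then $\gi(p)=H$ and the growth is not purely exponential at $p$.
\end{enumerate}
\end{theorem}

When $\po(G)<1$, Theorem \ref{thm:main} gives $p_u\le e^{-H/2}\po(G)$, so this transition is distinct from both $p_{2\to2}$ and $p_u$. For the basic Cartesian products we also settle the threshold itself. Write $\po(\Z^N)$ for the critical probability of ordinary oriented bond percolation on $\Z^N$.

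\begin{theorem}[Cartesian products]\label{thm:cartesian}
Let $\mathbb T$ be a regular tree of degree at least three.
\begin{enumerate}
\item On the Cartesian product $\mathbb T\times\Z^d$, the growth is purely exponential at every $p\in(p_c,1]$.
\item On the Cartesian power $\mathbb T^N$ with $N\ge2$, the growth is purely exponential at $p>p_c$ if and only if $p<\po(\Z^N)$. At $p=\po(\Z^N)$ we have $\gi(p)=\gamma(\mathbb T^N)$ but $\Gr_p(r)=o(\Vol(r))$.
\end{enumerate}
\end{theorem}

At the threshold, therefore, the corrections to exponential growth on $\mathbb T^N$ are unbounded but of smaller order than those of the graph. Question 6.1 of \cite{Hut} also asks whether the growth must be either purely exponential or of the same form as that of $G$, and this shows that the answer is no.

\begin{remark}
It is suggested in \cite{Hut} that $\mathbb T\times\Z^d$ has a correction $r^d$ for $p$ near $1$. For the Cartesian product this factor is absent even at $p=1$. It is present at $p=1$ for the strong product, where Theorem \ref{thm:products} confirms that the corrections are unbounded for all $p$ near $1$.
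\end{remark}

\subsection{Almost sure volume growth}

The uniformity in $A$ has a consequence for individual clusters. It gives a positive answer to \cite[Question 6.2]{Hut} in the ranges of Theorem \ref{thm:main} and of the first part of Theorem \ref{thm:products}.

\begin{theorem}[Spheres are comparable to their expectations]\label{thm:as}
Let $G$ be a connected, locally finite, quasi-transitive graph on which the growth is uniformly purely exponential at $p$. There is a constant $C$ such that
\[
\bP_p\Bigl(\sup_{r\ge0}e^{-\gi(p)r}\#\Bi(v,r)>t\Bigr)\le\frac Ct
\]
for every $v\in V$ and $t>0$. Moreover, almost surely on the event $\{v\leftrightarrow\infty\}$,
\[
0<\liminf_{r\to\infty}\frac{\#\partial\Bi(v,r)}{\bE_p[\#\partial\Bi(v,r)]}\le\limsup_{r\to\infty}\frac{\#\partial\Bi(v,r)}{\bE_p[\#\partial\Bi(v,r)]}<\infty.
\]
\end{theorem}

\section{A criterion for purely exponential growth}\label{sec:criterion}

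In this section we reduce \eqref{eq:uniform} to a lower bound on the neighbourhoods of arbitrary finite sets. Fix $G$ and $p$ with $\gamma:=\gi(p)>0$, and write
\[
\Gr(r)=\Gr_p(r),\qquad f(r)=e^{-\gamma r}\Gr(r),\qquad\Phi_r(A)=\bE_p[\#\Bi(A,r)].
\]
By \eqref{eq:gamma}, $f$ is at least $1$ and grows subexponentially. For $\Lambda\ge1$, call $r$ \textbf{$\Lambda$-regular} if $f(j)\le\Lambda f(r)$ for all $0\le j\le r$, or equivalently if
\begin{equation}\label{eq:regular}
\Gr(r-n)\le\Lambda e^{-\gamma n}\Gr(r)\qquad\text{for all }0\le n\le r.
\end{equation}
Radii of this kind are also used in \cite[Section 4]{Hut}.

\begin{prop}\label{prop:criterion}
Suppose that for each $\Lambda\ge1$ there is $c>0$ such that $\Phi_r(A)\ge c\,\#A\,\Gr(r)$ for every finite $A$ and every $\Lambda$-regular $r$. Then the growth is uniformly purely exponential at $p$.
\end{prop}

We would like to apply the hypothesis with $A$ an intrinsic ball. Many of the edges leaving such a ball are conditioned to be closed, and we deal with this by telescoping. Fix $v\in V$ and put $B_j=\Bi(v,j)$, with $B_{-1}=\emptyset$. Let $\cF_j$ be the finite $\sigma$-algebra generated by $B_{j-1}$ and the states of the edges touching it. These $\sigma$-algebras increase with $j$, and $\cF_j$ determines $B_j$. Given $\cF_j$, the edges not touching $B_{j-1}$ are independent and open with probability $p$.

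\begin{lemma}\label{lem:telescope}
For all $k,r\ge0$ we have $\Phi_r(B_k)\le\sum_{j=0}^k\bE_p[\#B_{j+r}\mid\cF_j]$ almost surely.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:telescope}]
For finite sets $A'\subseteq A$, let $\Psi(A,A')$ be the expected number of vertices joined to $A$ by an open path of length at most $r$ that does not visit $A'$. Every vertex of $\Bi(A,r)\setminus\Bi(A',r)$ is of this kind, so $\Psi(A,A')\ge\Phi_r(A)-\Phi_r(A')$. These paths use no edge touching $A'$, and hence
\[
\bE_p[\#B_{j+r}\mid\cF_j]\ge\Psi(B_j,B_{j-1})\ge\Phi_r(B_j)-\Phi_r(B_{j-1}).
\]
Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $F(n)=\max_{j\le n}f(j)$. Given $n$, choose $r\le n$ with $f(r)=F(n)$, so that $r$ is $1$-regular, and choose $v$ with $\bE_p[\#B_r]=\Gr(r)$. Taking expectations in Lemma \ref{lem:telescope} with $k=r$ gives
\[
c\Gr(r)^2\le\sum_{j=0}^r\Gr(j+r)\le\frac{F(2n)e^{2\gamma r}}{1-e^{-\gamma}}.
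\]
With $c'=c(1-e^{-\gamma})$, this says that $c'F(2n)\ge(c'F(n))^2$ for every $n$. If $c'F(n)>1$ for some $n\ge1$, iteration would make $F$ grow exponentially. Hence $f\le1/c'$, and the upper bound in \eqref{eq:uniform} follows by a union bound.

Since $1\le f\le1/c'$, every radius is $(1/c')$-regular. The hypothesis now gives $c''>0$ with $\Phi_r(A)\ge c''\,\#A\,e^{\gamma r}$ for all $r$ and $A$. Exploring outwards from $A$ to distance $r$ shows that
\[
\Phi_{r+n}(A)\le\Phi_r(A)+\bE_p[\#\partial\Bi(A,r)]\Gr(n).
\]
Dividing by $e^{\gamma n}$ and letting $n\to\infty$ yields $\bE_p[\#\partial\Bi(A,r)]\ge c'c''\,\#A\,e^{\gamma r}$.
\end{proof}

When checking the criterion, we are free to thicken $A$ by a bounded amount.

\begin{lemma}\label{lem:thicken}
For every finite $A$ and all $r,R\ge0$ we have $\Phi_r(A)\ge p^R\Vol(R)^{-1}\Phi_r(B(A,R))$. In particular, there is $c_0\in(0,1]$ such that $\Phi_r(\{v\})\ge c_0\Gr(r)$ for all $v$ and $r$.
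\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:thicken}]
Put $A^+=B(A,R)$, and condition on the edges that do not have both endpoints in $A^+$. These determine $\Bi(A^+,r)$, and they allow us to choose for each $x$ in this set a vertex $w\in A^+$ with $\di(w,x)\le r$. A shortest path in $G$ from $A$ to $w$ stays in $A^+$, so it is open with conditional probability at least $p^R$. Thus $\Phi_{r+R}(A)\ge p^R\Phi_r(A^+)$. We also have $\Phi_{r+R}(A)\le\Vol(R)\Phi_r(A)$, which proves the first claim. For the second, choose $R$ so that every ball of radius $R$ meets every orbit of $\Aut(G)$.
\end{proof}

Here is a first application, which we need in Section \ref{sec:products}. Define $T_{p,n}(x,y)=\bP_p(\di(x,y)\le n)$. Since $T_{p,n}\le T_p$ entrywise, the next lemma already contains \cite[Theorem 1.1]{Hut}.

\begin{lemma}\label{lem:L2}
If $\sum_{n\ge0}e^{-\gamma n}\|T_{p,n}\|_{2\to2}^2<\infty$, then the growth is uniformly purely exponential at $p$.
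\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
Let $A$ be finite, let $r$ be $\Lambda$-regular, and put $X(x)=\#(A\cap\Bi(x,r))$. By Lemma \ref{lem:thicken}, $\sum_x\bE_pX(x)\ge c_0\,\#A\,\Gr(r)$. If $w,z\in\Bi(x,r)$, consider the paths from $x$ to $w$ and to $z$ in a breadth-first search tree rooted at $x$. They separate at a vertex $y$ with $\di(x,y)=r-n$ for some $0\le n\le r$, and each then continues for at most $n$ steps. The BK inequality and \eqref{eq:regular} give
\[
\sum_x\bE_p[X(x)^2]\le\sum_{n=0}^r\Gr(r-n)\|T_{p,n}\mathbf 1_A\|_2^2\le\Lambda\,\#A\,\Gr(r)\sum_{n\ge0}e^{-\gamma n}\|T_{p,n}\|_{2\to2}^2.
\]
Since $\Phi_r(A)=\sum_x\bP_p(X(x)>0)$, Cauchy--Schwarz verifies the hypothesis of Proposition \ref{prop:criterion}.
\end{proof}

\section{Corrections to growth beyond the uniqueness threshold}

Theorem \ref{thm:main} rests on two propositions. The first bounds the overlap of intrinsic balls by a connection probability at a smaller parameter.

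\begin{prop}\label{prop:overlap}
Let $0<q\le p\le1$. For every $w\in V$, every finite $Z\subseteq V$ and every $r\ge0$,
\[
\bE_p\bigl[\#\bigl(\Bi(w,r)\cap\Bi(Z,r)\bigr)\bigr]\le4\,\bP_q(w\leftrightarrow Z)\sum_{n=0}^r(n+1)\Bigl(\frac pq\Bigr)^{2n}\Gr_p(r-n).
\]
\end{prop}

The second finds, below $p_u$, many poorly connected vertices near any finite set.

\begin{prop}\label{prop:isolated}
Let $0<q<p_u$ and $0<\varepsilon<1$. There exist $R\in\N$ and $\delta\in(0,1)$ with the following property. Let $A\subseteq V$ be finite, and let $Z$ contain each vertex of $B(A,R)$ independently with probability $\delta$. Write $\mathbb P$ for the joint law of $Z$ and an independent Bernoulli-$q$ percolation. Then the set
\[
W=\bigl\{w\in B(A,R):\mathbb P(w\leftrightarrow Z\setminus\{w\})\le\varepsilon\bigr\}
\]
has at least $\#A/(2\Vol(R))$ elements.
\end{prop}

\subsection{Deduction of Theorem \ref{thm:main} from Propositions \ref{prop:overlap} and \ref{prop:isolated}}

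\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ had subexponential growth, it would be amenable, so we would have $p_c=p_u$ by the Burton--Keane theorem \cite{BK} as well as $\gi(p)=0$. This contradicts \eqref{eq:condition}. Hence $G$ has exponential growth, and $\gamma=\gi(p)>0$.

Choose $q$ with $pe^{-\gamma/2}<q<\min\{p,p_u\}$, and fix $\Lambda\ge1$. If $r$ is $\Lambda$-regular, then by \eqref{eq:regular} the right-hand side in Proposition \ref{prop:overlap} is at most
\[
C_1\Gr(r)\,\bP_q(w\leftrightarrow Z),\qquad\text{where }C_1=4\Lambda\bigl(1-(p/q)^2e^{-\gamma}\bigr)^{-2}.
\]
Apply Proposition \ref{prop:isolated} with $\varepsilon=c_0/(2C_1)$ to a finite set $A$. For every value of $Z$, the sets
\[
\Bi(w,r)\setminus\Bi(Z\setminus\{w\},r),\qquad w\in Z,
\]
are disjoint subsets of $\Bi(B(A,R),r)$. Take expectations under $\bP_p$ and then average over $Z$. Since the event $\{w\in Z\}$ is independent of $Z\setminus\{w\}$, we obtain
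\[
\Phi_r(B(A,R))\ge\delta\sum_{w\in W}\bigl(c_0-C_1\varepsilon\bigr)\Gr(r)\ge\frac{\delta c_0}{4\Vol(R)}\,\#A\,\Gr(r).
\]
The constants $R$ and $\delta$ depend on neither $A$ nor $r$. Lemma \ref{lem:thicken} and Proposition \ref{prop:criterion} complete the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:overlap}}

Each vertex in the overlap supplies an open route from $w$ to $Z$. We estimate the probability that one of these routes survives when $p$ is lowered to $q$. The tool is the weighted second moment method for paths, as in \cite{Lyons,BPP}.

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
A \textbf{route} to $y$ is a pair $\pi$ of self-avoiding paths of length at most $r$, called its arms, one from $w$ to $y$ and one from $Z$ to $y$. The two arms may intersect. We number the vertices of each arm $0,1,2,\dots$, starting from $w$ or $Z$, and write $E(\pi)$ for the set of edges used by $\pi$.

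Fix an ordering of the finitely many routes to each $y$. Sample Bernoulli-$p$ percolation and let $U=\Bi(w,r)\cap\Bi(Z,r)$. For $y\in U$, let $\pi_y$ be the first open route to $y$. The event $\{y\in U,\ \pi_y=\pi\}$ is the intersection of $\{\pi\text{ is open}\}$ with a decreasing event. Let $N_\pi(x,m)$ be the number of vertices joined to $x$ by an open path of length at most $m$ that avoids $E(\pi)$. The Harris inequality on the edges outside $E(\pi)$ gives
\begin{equation}\label{eq:harris}
\bE_p\bigl[N_\pi(x,m)\,\mathbf 1(y\in U,\ \pi_y=\pi)\bigr]\le\Gr_p(m)\,\bP_p(y\in U,\ \pi_y=\pi).
\end{equation}

Now retain each open edge independently with probability $s=q/p$. The retained edges form Bernoulli-$q$ percolation. Define
\[
X=\sum_{y\in U}s^{-\#E(\pi_y)}\mathbf 1(\text{every edge of $\pi_y$ is retained}).
\]
If $X>0$, then $w$ is connected to $Z$ by retained edges. Moreover,
\[
\mathbb EX=\bE_p[\#U]\qquad\text{and}\qquad\mathbb E[X^2]=\bE_p\sum_{y,y'\in U}s^{-\#(E(\pi_y)\cap E(\pi_{y'}))}.
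\]

For $y,y'\in U$, let $n(y,y')$ be the largest $n$ such that vertex number $n$ of some arm of $\pi_{y'}$ lies on $\pi_y$. This is well defined because both routes contain $w$. Every common edge is among the first $n(y,y')$ edges of an arm of $\pi_{y'}$, so there are at most $2n(y,y')$ common edges. By symmetry,
\begin{equation}\label{eq:second}
\mathbb E[X^2]\le2\sum_{n=0}^rs^{-2n}\,\bE_p\sum_{y\in U}\#\bigl\{y'\in U:n(y',y)\le n(y,y')=n\bigr\}.
\end{equation}
Consider a vertex $y'$ counted on the right. Choose an arm of $\pi_{y'}$ whose vertex number $n$, say $x$, lies on $\pi_y$. By the maximality of $n$, the remainder of this arm does not meet $\pi_y$ again. It is therefore an open path from $x$ to $y'$, of length at most $r-n$, that avoids $E(\pi_y)$. Since $x$ lies on $\pi_{y'}$ and $n(y',y)\le n$, the vertex $x$ has number at most $n$ on an arm of $\pi_y$. Given $\pi_y$, this leaves at most $2(n+1)$ possibilities for $x$.

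Summing \eqref{eq:harris} over these $x$, over $\pi$ and over $y$, we deduce from \eqref{eq:second} that
\[
\mathbb E[X^2]\le4\,\bE_p[\#U]\sum_{n=0}^r(n+1)s^{-2n}\Gr_p(r-n).
\]
The proposition follows because $(\mathbb EX)^2\le\mathbb P(X>0)\,\mathbb E[X^2]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:isolated}}

We use the hypothesis $q<p_u$ only through the following theorem:
\begin{equation}\label{eq:decay}
\text{if $G$ is quasi-transitive and $q<p_u$, then}\quad\inf_{x,y\in V}\bP_q(x\leftrightarrow y)=0.
\end{equation}
It is due to Lyons and Schramm \cite[Theorem 4.1]{LS} in the unimodular case and to Tang \cite[Theorem 1.3]{Tang} in general. We combine it with the trifurcation count of Burton and Keane \cite{BK}, with the sparse set $Z$ in the role of the boundary. Hutchcroft and Pan \cite{HP} prove a related Burton--Keane theorem relative to an amenable subgroup.

\begin{proof}[Proof of Proposition \ref{prop:isolated}]
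The function $-\log\bP_q(x\leftrightarrow y)$ is finite, satisfies the triangle inequality by the Harris inequality, and is unbounded by \eqref{eq:decay}. Hence there are three vertices whose pairwise connection probabilities are at most $\varepsilon^3/6$. By quasi-transitivity, we can choose $R$ so that every ball of radius $R$ contains such a triple. Assume that $\delta\Vol(R)\le\varepsilon^3/4$.

Call $v\in A$ \textbf{bad} if $Q_v=B(v,R)$ is disjoint from $W$. Each vertex of $W$ lies in at most $\Vol(R)$ of these balls, so it suffices to show that at most half of $A$ is bad.

Let $v$ be bad, and let $w_1,w_2,w_3\in Q_v$ be a triple as above. Each event $\{w_i\leftrightarrow Z\}$ has probability at least $\varepsilon$ and is increasing in the configuration and in $Z$. So all three occur with probability at least $\varepsilon^3$. Discard the events that two of the $w_i$ are connected and that $Z$ meets $Q_v$. We find that, with probability at least $\varepsilon^3/4$, three distinct clusters meet both $Q_v$ and $Z\setminus Q_v$. In that case the following event $D_v$ occurs: when the vertices of $Q_v$ are deleted from the open subgraph, at least three of the remaining components meet $Z$ and are joined to $Q_v$ by an open edge.

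Call $v$ a \textbf{branch point} if $D_v$ occurs and all edges inside $Q_v$ are open. The event $D_v$ does not depend on these edges. So a bad vertex is a branch point with probability at least $c_1=\varepsilon^3q^{M\Vol(R)}/4$, where $M$ is the maximum degree.

Let $I$ be a maximal set of bad vertices at pairwise distances greater than $2R$. We claim that $I$ contains at most $\#Z$ branch points. The balls $Q_v$ around the branch points $v\in I$ are disjoint and are connected in the open subgraph. Contract each of them to a vertex. In each resulting component that meets the image of $Z$, take a minimal tree containing its part of that image. Every leaf of these finite trees is in the image of $Z$. Each contracted ball separates three points of this image from one another within its component, so it has degree at least three in one of the trees. A finite tree has at least as many leaves as vertices of degree at least three, and the claim follows.

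Taking expectations gives $c_1\#I\le\delta\Vol(R)\,\#A$. The number of bad vertices is at most $\Vol(2R)\,\#I$, which is at most $\#A/2$ once $\delta\le c_1/(2\Vol(R)\Vol(2R))$.
\end{proof}

\section{The transition on products of trees}\label{sec:products}

In this section we prove Theorems \ref{thm:products} and \ref{thm:cartesian}, and then deduce Theorem \ref{thm:optimal}. Let $G$ be a tree product, fix a vertex $o$ and a parameter $p>0$, and put $D=N+d$ and $\gamma=\gi(p)$. As in \cite{HutNonuni}, we tilt by a height function.

Fix an end of each $\mathbb T_i$, and call a step towards it \textbf{upward}. Let $h_i$ be the function on $\mathbb T_i$ that vanishes at $o_i$ and increases by one along each upward step. Set $h(x)=\sum_ih_i(x_i)\log b_i$. For a type $a$, let $x+a$ be the vertex obtained from $x$ by taking $a_i$ upward steps in each $\mathbb T_i$ and translating by the $\Z^d$ part of $a$. Thus $(x,x+a)$ has type $a$, and $h(x+a)=h(x)+\ell(a)$.

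Along an edge from $x$ to $y$ we have $h(y)-h(x)\le H$, with equality exactly when $y=x+a$ for some $a\in S$. We orient these edges from $x$ to $y$. The oriented paths from any vertex form a copy of the model defining $\po(G)$. Let $\chi_r$ be the expected number of endpoints of open oriented paths of length $r$ from $o$.

Automorphisms act transitively on the pairs of each type. So for a pair $(x,y)$ of type $a$, the probability
\[
u_r(a)=\bP_p(\di(x,y)\le r)
\]
depends only on $a$ and $r$. The set $\cC_r=\{a:u_r(a)>0\}$ has $O(r^D)$ elements for $r\ge1$, and $0\le\ell(a)\le Hr$ on it. The Harris inequality, applied along $o$, $o+a$, $o+a+a'$, gives
\begin{equation}\label{eq:supermult}
u_{r+r'}(a+a')\ge u_r(a)u_{r'}(a').
\end{equation}
The number of $x$ such that $(o,x)$ has type $a$ lies between $e^{\ell(a)}$ and $2^Ne^{\ell(a)}$, so that
\begin{equation}\label{eq:Grtypes}
\chi_re^{Hr}\le\sum_au_r(a)e^{\ell(a)}\le\Gr_p(r)\le2^N\sum_au_r(a)e^{\ell(a)}.
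\end{equation}

For $\lambda\ge1/2$, define
\[
\Xi_r(\lambda)=\sum_yT_{p,r}(x,y)e^{\lambda(h(y)-h(x))}.
\]
This does not depend on $x$, because the automorphisms fixing the chosen ends act transitively and preserve height differences. By the BK inequality it is submultiplicative in $r$, so we may set
\begin{equation}\label{eq:psiinf}
\psi(\lambda)=\lim_{r\to\infty}\frac1r\log\Xi_r(\lambda)=\inf_{r\ge1}\frac1r\log\Xi_r(\lambda).
\end{equation}
A geodesic of length $a_i$ in $\mathbb T_i$ takes $a_i-j$ upward steps and then $j$ downward steps, for some $j$. Given its start and $j$, it has at most $b_i^j$ possible endpoints. Therefore
\begin{equation}\label{eq:Xitypes}
\sum_au_r(a)e^{\lambda\ell(a)}\le\Xi_r(\lambda)\le\sum_au_r(a)e^{\lambda\ell(a)}\prod_{i=1}^N\sum_{j=0}^{a_i}b_i^{(1-2\lambda)j}.
\end{equation}
The product is $O(r^N)$ on $\cC_r$, and it is bounded for each fixed $\lambda>1/2$. Hence $\Xi_r(\lambda)$ is within a polynomial factor of $\max_au_r(a)e^{\lambda\ell(a)}$, which is supermultiplicative by \eqref{eq:supermult}. It follows that
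\begin{equation}\label{eq:psisup}
\psi(\lambda)=\sup_{r\ge1}\,\max_{a\in\cC_r}\frac{\log u_r(a)+\lambda\ell(a)}r.
\end{equation}
This formula shows that $\psi$ is $H$-Lipschitz, that $\psi(\lambda)/\lambda$ is nondecreasing, and that $\log p+\lambda H\le\psi(\lambda)\le\lambda H$. Together with \eqref{eq:Grtypes}, it also shows that $\psi(1)=\gamma$. In particular $\psi(1/2)\le\gamma/2$. The main work is to make this inequality strict.

\begin{prop}\label{prop:strict}
If $0<\gamma<H$, then $\psi(1/2)<\gamma/2$.
\end{prop}

\subsection{Deduction of Theorem \ref{thm:products} from Proposition \ref{prop:strict}}

We use sharpness of the phase transition for translation-invariant, finite-range oriented percolation: below the critical probability, the expected number of vertices reachable from the origin is finite \cite{AB}; see also \cite{DT}.

\begin{proof}[Proof of Theorem \ref{thm:products}]
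Suppose that $p_c<p<\po(G)$. By sharpness, $\chi_m<1$ for some $m$. The vertices of $\Bi(o,m)$ have height at most $Hm$, and those of height $Hm$ are exactly the endpoints of open oriented paths of length $m$. Hence $e^{-\lambda Hm}\Xi_m(\lambda)\to\chi_m$ as $\lambda\to\infty$. By \eqref{eq:psiinf} there is $\lambda\ge1$ with $\psi(\lambda)<\lambda H$, and so
\[
0<\gamma=\psi(1)\le\psi(\lambda)/\lambda<H.
\]
The symmetric nonnegative matrix $T_{p,n}$ has the positive eigenfunction $e^{h/2}$, with eigenvalue $\Xi_n(1/2)$. The Schur test gives $\|T_{p,n}\|_{2\to2}\le\Xi_n(1/2)$. Proposition \ref{prop:strict} now shows that the series in Lemma \ref{lem:L2} converges, which proves the first claim.

Suppose next that $\po(G)<p<1$. If the oriented cluster of $o$ has at most $k$ vertices in some generation, then it dies at the next step with conditional probability at least $(1-p)^{k\#S}$. So the generation sizes tend to infinity almost surely on survival, and $\chi_r\to\infty$ by Fatou's lemma. By monotonicity this also holds at $p=1$, provided that $\po(G)<1$. The second claim follows from \eqref{eq:Grtypes} and the bound $\gamma\le H$.
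\end{proof}

\subsection{Proof of Proposition \ref{prop:strict}}

If the inequality is not strict, then travelling unusually far has a sharp exponential cost. We beat this cost by joining several rare shortcuts with long ordinary stretches, whose lengths can be chosen in many ways. The strategy of planting rare favourable regions was suggested by work on directed polymers such as \cite{JL}.

\begin{proof}[Proof of Proposition \ref{prop:strict}]
Suppose for a contradiction that $\psi(1/2)=\gamma/2$. The function $\psi(\lambda)/\lambda$ is continuous and nondecreasing, equals $\gamma$ at $1/2$ and at $1$, and tends to $H>\gamma$. So there is $\kappa\in[1,\infty)$ such that $\psi(\lambda)=\lambda\gamma$ for $1/2\le\lambda\le\kappa$, and $\psi(\lambda)>\lambda\gamma$ for $\lambda>\kappa$. Put $g(a,r)=\ell(a)-\gamma r$. By \eqref{eq:psisup},
\begin{equation}\label{eq:cost}
u_r(a)\le e^{-\kappa g(a,r)}\qquad\text{for all $a$ and all $r\ge1$}.
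\end{equation}

\emph{Ordinary stretches.} Let $K=4(D+1)^2$, and let $\cP_n$ be the set of pairs $(a,m)$ with $1\le m\le n$, $a\in\cC_m$ and $|g(a,m)|\le K\log n$. We claim that there is $c>0$ such that, for all large $n$,
\begin{equation}\label{eq:ordinary}
\sum_{(a,m)\in\cP_n}u_m(a)e^{\kappa g(a,m)}\ge c\,n^{1/2}.
\end{equation}
Put $\eta=1/(4D+4)$ and $\lambda=\kappa-\eta>1/2$. Since $\psi(\lambda)=\lambda\gamma$, \eqref{eq:psiinf} and \eqref{eq:Xitypes} give $c'>0$ with
\[
\sum_{m=1}^n\sum_{a\in\cC_m}u_m(a)e^{\lambda g(a,m)}\ge c'n.
\]
This sum has $O(n^{D+1})$ terms. By \eqref{eq:cost}, a term with $g>K\log n$ is at most $e^{-\eta g}\le n^{-D-1}$. A term with $g<-2(D+1)\log n$ is at most $e^{\lambda g}\le n^{-D-1}$. The remaining terms therefore sum to at least $c'n/2$ for large $n$. They are indexed by elements of $\cP_n$ and satisfy $e^{\eta g}\ge n^{-1/2}$, which proves \eqref{eq:ordinary}.

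\medskip

\emph{Shortcuts.} Fix the constants
\[
k=2D+6,\qquad J=D(k+1)+(D+1+\kappa K)k,\qquad\varepsilon=\frac1{Jk}.
\]
Since $\psi(\kappa+\varepsilon)>(\kappa+\varepsilon)\gamma$, \eqref{eq:psisup} provides a type $a^0$ and $r_0\ge1$ with $u_{r_0}(a^0)>e^{-(\kappa+\varepsilon)g_0}$, where $g_0=g(a^0,r_0)$. This forces $g_0>0$. For a large integer $j$, put
\[
a^*=ja^0,\qquad L=jr_0,\qquad t=jg_0,\qquad n=\lfloor e^{t/J}\rfloor.
\]
All constants below are independent of $j$. We have $L=O(\log n)$, and we take $j$ large enough that $L\le n$. Call a vertex $y$ \textbf{fast} if $\di(y,y+a^*)\le L$. This event depends only on the edges inside $B(y,L)$. By \eqref{eq:supermult} and \eqref{eq:cost},
\begin{equation}\label{eq:fast}
e^{-(\kappa+\varepsilon)t}\le\bP_p(y\text{ is fast})\le e^{-\kappa t}.
\end{equation}

\emph{Chains.} A \textbf{chain} is a sequence $(a^i,m_i)_{i=1}^k$ of elements of $\cP_n$. It determines vertices $x_0=o$, $y_i=x_{i-1}+a^i$ and $x_i=y_i+a^*$. The chain \textbf{occurs} if, for every $i$, we have $\di(x_{i-1},y_i)\le m_i$ and $y_i$ is fast. Its \textbf{weight} is
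\[
\exp\Bigl[\kappa\sum_{i=1}^kg(a^i,m_i)+\kappa kt\Bigr]=e^{\kappa g(a,r)},\qquad\text{where }a=\sum_{i=1}^ka^i+ka^*,\quad r=\sum_{i=1}^km_i+kL.
\]
If it occurs, then $\di(o,o+a)\le r\le2kn$. Let $X$ be the total weight of the chains that occur. The Harris inequality, \eqref{eq:ordinary} and \eqref{eq:fast} give
\begin{equation}\label{eq:lower}
\bE_pX\ge\bigl(c\,n^{1/2}e^{-\varepsilon t}\bigr)^k\ge c''n^{k/2-1}=c''n^{D+2}.
\end{equation}

We now bound $\bE_pX$ from above. The vertices $y_i$ of an occurring chain lie in $\Omega=\{o+a:a\in\cC_{2kn}\}$, a set of size $O(n^D)$. Let $\cE$ be the event that $\Omega$ contains $k+1$ fast vertices at pairwise distances greater than $2L$ in $G$. By independence, $\bP_p(\cE)\le(\#\Omega\,e^{-\kappa t})^{k+1}$. We always have $X\le(\#\cP_n\,n^{\kappa K}e^{\kappa t})^k$. Since $\kappa\ge1$ and $n^J\le e^t$, it follows that
\begin{equation}\label{eq:onE}
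\bE_p[X\mathbf 1_{\cE}]=O(n^Je^{-\kappa t})=O(1).
\end{equation}

Off $\cE$, the fast vertices of $\Omega$ are covered by $k$ balls of radius $2L$. Each such ball contains $O(L^D)$ vertices of $\Omega$, because a vertex of $\Omega$ is determined by its heights in the $N$ trees and its position in $\Z^d$, and these change by a bounded amount along each edge. The vertices $y_1,\dots,y_k$ of a chain determine $a^1,\dots,a^k$. Since $\gamma>0$, the condition $|g(a^i,m_i)|\le K\log n$ then leaves $O(\log n)$ choices for each $m_i$. Thus only $O((\log n)^{(D+1)k})$ chains occur, and
\[
X\mathbf 1_{\cE^c}\le C(\log n)^{(D+1)k}\sum_{r=1}^{2kn}\sum_{a\in\cC_r}e^{\kappa g(a,r)}\mathbf 1\bigl(\di(o,o+a)\le r\bigr).
\]
Each term of the double sum has expectation at most one by \eqref{eq:cost}. Combining this with \eqref{eq:onE}, we get $\bE_pX=O(n^{D+1}(\log n)^{(D+1)k})$. This contradicts \eqref{eq:lower} for large $j$.
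\end{proof}

\subsection{Cartesian products at the threshold}

We use the theorem that critical oriented bond percolation on $\Z^N$, $N\ge2$, almost surely has no infinite open oriented path \cite{BG,GH}.

\begin{proof}[Proof of Theorem \ref{thm:cartesian}]
Let $\mathbb T$ have degree $b+1$, so that $H=\log b$ in both cases. For $\mathbb T\times\Z^d$ we have $\#S=1$, so Theorem \ref{thm:products} covers $p_c<p<1$. At $p=1$, we have $b^r\le\Vol(r)\le3\sum_{z\in\Z^d}b^{r-\|z\|_1}=O(b^r)$.

For $\mathbb T^N$, the set $S$ consists of the standard basis vectors, so it remains to treat $p=\po(\Z^N)<1$. Here $\chi_r\ge1$ for every $r$. Otherwise, by continuity and submultiplicativity, $\chi_r$ would decay exponentially at a slightly larger parameter. In particular $\gamma=H$ by \eqref{eq:Grtypes}.

\medskip

We first show that the growth is not purely exponential. Identify $a\in\N^N$ with the vertex $o+a$, and write $|a|=\sum_ia_i$. Let $\rho(x,y)$ be the least number of closed edges on an oriented path from $x$ to $y$, with $\rho(x,y)=\infty$ if there is no oriented path. Put
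\[
\chi'_r=\sum_{|a|=r}\bP_p(\rho(0,a)\le1).
\]
Every edge of the orthant $o+\N^N$ has a bypass made of three edges outside the orthant: step off the upward ray in a different tree, cross the parallel edge, and step back. Conditioning on the edges of the orthant gives $u_{r+2}(a)\ge p^3\bP_p(\rho(0,a)\le1)$ when $|a|=r$. Hence $\Gr_p(r+2)\ge p^3b^r\chi'_r$, and it suffices to prove that $\chi'_r$ is unbounded.

Suppose that $\chi'_r\le C$ for all $r$. Given $|a|=r$, $0\le m<r$ and $i\in\{0,1\}$, let $F^i_{m,a}$ be the set of oriented edges $(x,y)$ with $|x|=m$ and $\rho(0,x)+\rho(y,a)\le i$. These sets are independent of the edges between levels $m$ and $m+1$. We have
\[
\sum_{|a|=r}\bP_p(F^0_{m,a}\ne\emptyset)\ge\chi_r\ge1\qquad\text{and}\qquad\sum_{|a|=r}\bE_p[\#F^1_{m,a}]\le N\chi'_m\chi'_{r-m-1}\le NC^2.
\]
With $C'=2NC^2$, Markov's inequality gives $\sum_{|a|=r}\bP_p(F^0_{m,a}\ne\emptyset,\ \#F^1_{m,a}\le C')\ge1/2$. Let $\cE_{m,a}$ be the event that $F^0_{m,a}\ne\emptyset$ and every edge of $F^1_{m,a}$ is closed. Then
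\[
\sum_{|a|=r}\bP_p(\cE_{m,a})\ge\tfrac12(1-p)^{C'}.
\]
On $\cE_{m,a}$ there is an oriented path from $0$ to $a$ with exactly one closed edge. Every such path uses an edge of $F^1_{m,a}$, so its closed edge starts at level $m$. For fixed $a$, the events $\cE_{m,a}$ are therefore disjoint subsets of $\{\rho(0,a)=1\}$. This gives $\chi'_r\ge r(1-p)^{C'}/2$, a contradiction.

\medskip

Finally we show that $\Gr_p(r)=o(\Vol(r))$. Fix $j\ge1$, and let $\theta_n$ be the probability that some open self-avoiding path of length $n$ from $o$ has at most $j$ downward steps. An infinite path with at most $j$ downward steps is eventually oriented, so almost surely no such path is open. By K\H{o}nig's lemma, $\theta_n\to0$. If $|a|>r-j$, a path of length at most $r$ from $o$ to $o+a$ has length greater than $r-j$ and at most $j$ downward steps. Thus $u_r(a)\le\theta_{r-j}$, and
\[
\Gr_p(r)\le\Vol(r-j)+\theta_{r-j}\Vol(r)\le(b^{-j}+\theta_{r-j})\Vol(r).
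\]
The last step uses $\Vol(r)\ge b\Vol(r-1)$, which holds on $\mathbb T$ and passes to $\mathbb T^N$ by summing over the other coordinates. Let $r\to\infty$ and then $j\to\infty$.
\end{proof}

\subsection{Optimality of the range}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Choose $K$ with $1-e^{-K}>\po(\Z^2)$. For $n\ge2$, put $b=\lceil e^{\beta n}\rceil$ and $m=\lceil Kp^{-n}\rceil$, and let $\mathbb T$ have degree $b+1$. Form $G_n$ from the Cartesian square $\mathbb T^2$ by replacing each edge with $m$ internally disjoint paths of length $n$. Percolation on $G_n$ with parameter $q$ induces percolation on $\mathbb T^2$ with parameter $\tilde q=1-(1-q^n)^m$. Intrinsic distances between the original vertices are multiplied by $n$.

Consequently, the expected volume of an intrinsic ball of radius $r$ around an original vertex of $G_n$ is comparable to that of a ball of radius $\lfloor r/n\rfloor$ in the induced model, with constants depending on $n$. Since $\tilde p\ge1-e^{-K}>\po(\Z^2)$, Theorem \ref{thm:products} shows that the growth on $G_n$ is not purely exponential at $p$, and that $\gi^{G_n}(p)=n^{-1}\log b\to\beta$.

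The adjacency operator $\mathsf A$ of $\mathbb T^2$ has norm $4\sqrt b$. If $mq^n<1/(4\sqrt b)$, then $\tilde q<1/(4\sqrt b)$, so the induced connection probabilities are dominated by the entries of the bounded operator $\sum_k\tilde q^k\mathsf A^k$. They are therefore not bounded away from zero, which by the Harris inequality rules out a unique infinite cluster. Together with Theorem \ref{thm:main}, this yields
\[
(4m\sqrt b)^{-1/n}\le p_u(G_n)\le p\,b^{-1/(2n)}.
\]
Both bounds converge to $pe^{-\beta/2}$.
\end{proof}

\section{Almost sure growth}

In this section we prove Theorem \ref{thm:as}, using the notation of Section \ref{sec:criterion}. The lower bound comes from \cite[Theorem 1.5]{Hut}, which states that $\liminf_re^{-\gamma r}\#\partial\Bi(v,r)>0$ almost surely on $\{v\leftrightarrow\infty\}$ whenever $p>p_c$. For the upper bound we dominate the volume by a martingale.

\begin{proof}[Proof of Theorem \ref{thm:as}]
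Put $Y_{j,n}=e^{-\gamma n}\bE_p[\#B_n\mid\cF_j]$. By \eqref{eq:uniform}, this is bounded in $n$ on each of the finitely many atoms of $\cF_j$ of positive probability. Fix a Banach limit, that is, a positive, shift-invariant linear functional on bounded sequences that extends the usual limit. Let $Y_j$ be its value on $(Y_{j,n})_{n\ge0}$. By linearity, $(Y_j)_{j\ge0}$ is a nonnegative martingale, and $\bE_pY_0\le C$.

Lemma \ref{lem:telescope} and the lower bound of \eqref{eq:uniform} give
\[
c\,\#B_k\le\sum_{j=0}^ke^{\gamma j}Y_{j,j+r}\qquad\text{for all }k,r\ge0.
\]
Applying the Banach limit in $r$, we obtain $c\,\#B_k\le\sum_{j=0}^ke^{\gamma j}Y_j$. Hence
\[
\sup_{k\ge0}e^{-\gamma k}\#B_k\le\frac{\sup_{j\ge0}Y_j}{c(1-e^{-\gamma})},
\]
and Doob's maximal inequality proves the first claim. The second follows from the first, the result quoted above, and \eqref{eq:uniform} with $A=\{v\}$.
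\end{proof}

\section{Open problems}

Theorems \ref{thm:main} and \ref{thm:optimal} do not decide the case of equality in \eqref{eq:condition}.

\begin{question}
Is the growth purely exponential whenever $p>p_c$ and $p=p_ue^{\gi(p)/2}$?
\end{question}

On a particular graph, purely exponential growth may continue beyond \eqref{eq:condition}, and we have found the exact transition only for tree products. On those graphs, Proposition \ref{prop:strict} and Lemma \ref{lem:L2} show that it lasts as long as the clusters have a smaller growth rate than the graph.

\begin{question}
For which quasi-transitive graphs is the growth purely exponential whenever $0<\gi(p)<\gamma(G)$? Can the set of $p$ at which the growth is purely exponential fail to be an interval?
\end{question}

\end{document}
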